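\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\proof}{\paragraph{Proof}}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Circumradius of convex subcomplexes in spherical buildings of exceptional type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kleiner and Leeb asked whether a convex subset of a spherical building is either a subbuilding or of circumradius at most $\pi/2$. We answer this question affirmatively for all convex subcomplexes of buildings of type $F_4$ and $E_6$, and for those of codimension at most one in types $E_7$ and $E_8$. It follows that, in a group of any of these four types, the convex hull of a semistable configuration of Borel subgroups contains two opposite Borel subgroups.
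\bigskip

{\it Mathematics subject classification 20E42, 51E24, 14L24}
\end{abstract}

\section{Introduction}

Let $\Delta$ be a spherical building with its CAT(1) metric, and let $K$ be a non-empty convex subcomplex of $\Delta$. This paper is concerned with the question whether $K$ lies in a ball of radius $\pi/2$.

Here \emph{convex} means that $K$ contains the geodesic between any two of its points at distance less than $\pi$. One calls $K$ a \emph{subbuilding} if each of its points has an antipode in $K$. We call $y\in K$ a \emph{pole} if $d(y,x)\le\pi/2$ for all $x\in K$. A subbuilding has no pole. Kleiner and Leeb \cite[Question 1.5]{KL2} asked whether every other convex subset has one. In invariant theory the model for a pole is the optimal one-parameter subgroup of Kempf \cite{Kempf}.

If $K$ has a pole, then it has a point fixed by all its isometries \cite{BL}. So for subcomplexes the question is a metric strengthening of the centre conjecture of Tits. That conjecture was proved for the classical types by M\"uhlherr and Tits \cite{MT}, for $F_4$ and $E_6$ by Leeb and Ramos-Cuevas \cite{LR}, and for $E_7$ and $E_8$ by Ramos-Cuevas \cite{RC}. M\"uhlherr and Weiss \cite{MW} gave a uniform proof when $\dim K=\dim\Delta$. These results give a fixed point but no bound on the radius. Our main result is the following.

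\begin{theorem}\label{main}
Let $\Delta$ be of type $F_4$ or $E_6$. Then every convex subcomplex of $\Delta$ is a subbuilding or has a pole.
\end{theorem}

The proof does not use \cite{LR}, and it has two parts. First, a pole exists as soon as the cone over $K$ carries a non-zero concave homogeneous function $g\ge0$. Under a condition on the restricted roots, a suitable distance to the boundary is such a function (Proposition \ref{depth}). This condition fails in type $F_4$. There we vary the weights of a semistable configuration in $K$ until its Hilbert--Mumford function vanishes on a triangle (Proposition \ref{triangle}). One vertex of the triangle belongs to an end node of the diagram. We reach a contradiction in the polar space attached to that vertex (Proposition \ref{cube}).

The first part of the argument also applies to $E_7$ and $E_8$.

\begin{theorem}\label{codim}
Let $\Delta$ be of simply laced type, and suppose that $\dim K\ge\dim\Delta-1$. Then $K$ is a subbuilding or has a pole.
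\end{theorem}

The use of the distance to the boundary is not ours. We recall it from work of Ramos-Cuevas on top-dimensional fixed point sets of isometries, and we claim no novelty for the case $\dim K=\dim\Delta$ of Theorem \ref{codim}. In type $A$ a closely related convexity underlies the weight filtration of \cite{HKKP}. We do not settle the question for subcomplexes of larger codimension in types $E_7$ and $E_8$. Convex subsets which are not subcomplexes are not considered.

The last section contains an application to semistability.

\begin{theorem}\label{git}
Let $G$ be a simple group of type $F_4$, $E_6$, $E_7$ or $E_8$ over an algebraically closed field. Let $P_1,\dots,P_m$ be parabolic subgroups, one of which is a Borel subgroup. Suppose that the corresponding point of the product of flag varieties is semistable for some ample line bundle. Then the smallest convex subcomplex containing the $P_i$ contains two opposite Borel subgroups.
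\end{theorem}

\section{Basic definitions and notations}

\begin{center}\textbf{The cone over a building}\end{center}

General references are \cite{AB}, \cite[Section 3]{KL1} and \cite{Serre}. We fix a root system $\Phi$ of the type of $\Delta$. Let $X$ and $C$ be the Euclidean cones over $\Delta$ and $K$; they are complete CAT(0) spaces. Put $r=\dim C=\dim K+1$. We regard apartments as Euclidean vector spaces and simplices as closed simplicial cones, including $\{0\}$. A vertex is represented by any non-zero vector on its ray.

For $x,y\in X$ we compute $x+y$ and $\ip xy$ in an apartment containing both. The function $\ip y\cdot$ is linear on each simplex. It is also concave, that is,
\begin{equation}\label{super}
\ip y{x+x'}\ge\ip yx+\ip y{x'}.
\end{equation}
Up to scaling, a pole is a non-zero $y\in C$ with $\ip y\cdot\ge0$ on $C$.

For a simplex $\tau$ of $K$, let $K_\tau$ be its link in $K$ and $C_\tau$ the cone over $K_\tau$. Then $K_\tau$ is a convex subcomplex of the link of $\tau$ in $\Delta$. We write $K_z=K_\tau$ if $z$ lies in the relative interior $\tau^\circ$. Put $T_\tau=\spn(\tau)\times C_\tau$. Orthogonal decomposition in apartments containing $\tau$ defines a map
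$$\log_\tau=(p_\tau,u_\tau):C\longrightarrow T_\tau .$$
For $z\in\tau^\circ$, the space $T_\tau$ is the tangent cone of $C$ at $z$, and the derivative of $\ip x\cdot$ at $z$ is $\ip{\log_\tau x}\cdot$.

The next lemma is a form of the optimization argument of \cite{Kempf}.

\begin{lemma}\label{kempf}
Let $g$ be a concave, positively homogeneous, Lipschitz function on $C$ or on $T_\tau$. Then $g\le\ip y\cdot$ for some $y$ in the same space.
\end{lemma}
\proof
The function $\frac12|y|^2-g(y)$ is strongly convex, so it has a minimum $y$. Compare its values at $y$ and $y+\varepsilon x$, using $g(y+\varepsilon x)\ge g(y)+\varepsilon g(x)$, and let $\varepsilon\to0$. \qed

\begin{center}\textbf{Flats}\end{center}

Simplices of $C$ of dimension $r$ and $r-1$ are called \emph{cells} and \emph{panels}. A panel is \emph{thin} if it lies in only one cell, and \emph{thick} if it lies in at least three. A \emph{flat} is an intersection of $C$ with an apartment which has dimension $r$. It is a convex polyhedral cone and a union of cells. Its interior and boundary are taken in its span. An apartment containing a cell meets $C$ in a flat. Hence every simplex of $C$ lies in a cell, and any two simplices lie in a maximal flat.

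By \cite[Th\'eor\`eme 2.2]{Serre}, $K$ is a subbuilding if and only if some flat is a vector space, and otherwise $K$ is contractible. In a subbuilding every cell has an opposite, so no panel is thin. An empty link counts as a subbuilding.

We use the following standard fact. Let $\tau$ and $-\tau$ be opposite simplices of an apartment $\mathcal A$, and let $\mathcal B$ be an apartment of the link of $\tau$ in $\Delta$.
\begin{enumerate}
\item[(E)] There is an apartment containing $\tau$ and $-\tau$ whose link at $\tau$ is $\mathcal B$.
\end{enumerate}
By convexity this apartment contains every $x\in\mathcal A$ with $u_\tau(x)\in\mathcal B$.

\begin{lemma}\label{flats}
Let $F$ be a maximal flat.
\begin{enumerate}
\item Every panel in the boundary of $F$ is thin.
\item A vector $z\in F$ is interior to $F$ if and only if $K_z$ is a subbuilding.
\item Suppose that $K_\tau$ is a subbuilding. Let $x\in C$, and let $A$ be a maximal flat of $C_\tau$ containing $u_\tau(x)$. Then some maximal flat contains $\tau$ and $x$ and has link $A$.
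\item If $z\ne0$ has an antipode in $C$ and $K_z$ is a subbuilding, then so is $K$.
\item If $F$ is a half-space, then $K$ has a pole.
\end{enumerate}
\end{lemma}
\proof
Suppose that a boundary panel lies in a cell of $F$ and in a second cell $\sigma$. Applying (E) to this panel, we find an apartment containing $F$ and $\sigma$, against maximality. This proves (1).

At an interior point the link of $F$ is a vector space, while a boundary point lies in a thin panel. This gives (2). Part (3) is immediate from (E). For (4), apply (3) to the antipode. The resulting flat contains $-z$ and a neighbourhood of $z$, so it is a vector space.

In (5), $K$ is not a subbuilding, by (1). Let $y\in F$ be the unit normal of the boundary. Suppose that $x\in K$ has $d(x,y)>\pi/2$, and choose $y'$ close to $y$ in the interior of a cell of $F$. That interior is open in $K$. So a geodesic from $x$ to $y'$ can be continued inside $F$ to total length $\pi$. It ends at an antipode of $x$ interior to $F$. This contradicts (2) and (4). \qed

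The non-zero restrictions of roots to the span of a flat are the \emph{restricted roots}, and their kernels are the \emph{walls}. As linear forms on a given cell, they do not depend on the flat. So all flats have isometric systems of restricted roots. We call a wall a \emph{mirror} if the reflection in it preserves this system.

\begin{lemma}\label{panels}
\begin{enumerate}
\item A thick panel spans a mirror.
\item Let $\rho,\rho'$ be panels spanning the same wall in some flat. There is a bijection $\sigma\mapsto\sigma'$ from the cells containing $\rho$ to those containing $\rho'$, such that every flat containing $\sigma$ and $\rho'$ contains $\sigma'$, on the same side of the wall as $\sigma$.
\item Suppose that $r\le2$ and that $K$ is not a subbuilding. Then $K$ is a tree of diameter at most $\pi$, and it has a pole.
\end{enumerate}
\end{lemma}
\proof
Describe a form on a cell $\sigma_i$ by its restriction $l$ to the panel and its inward normal derivative $s$. Two distinct cells $\sigma_i,\sigma_j$ at the panel lie on opposite sides in a flat. So $(l,s)$ is a restricted root on $\sigma_i$ exactly when $(l,-s)$ is one on $\sigma_j$. With three cells this gives (1).

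In (2), take for $\sigma'$ the cell corresponding to the ray $u_{\rho'}(\sigma)$. It has the stated property, and the construction is symmetric in $\rho$ and $\rho'$.

In (3), $K$ is a contractible graph. Any two of its points lie in a flat, which is an arc of length at most $\pi$. The midpoint of a longest path is a pole. \qed

\section{Concave functions on convex subcomplexes}

In this section $K$ is not a subbuilding.

\begin{center}\textbf{The distance to the boundary}\end{center}

Let $R$ be the set of restricted roots which are shortest on their ray. We consider the following condition.
\begin{enumerate}
\item[$(*)$] For every mirror $H$, all the non-zero forms $\beta|_H$ with $\beta\in R$ lie on the boundary of their convex hull.
\end{enumerate}
This hull has $0$ in its interior. So under $(*)$, two of these forms which are positive multiples of each other are equal.

\begin{proposition}\label{depth}
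If $(*)$ holds, then $K$ has a pole.
\end{proposition}
\proof
For a cell $\sigma$, let $d_\sigma$ be the minimum of those $\beta\in R$ which are non-negative on some maximal flat containing $\sigma$. There are such $\beta$, as no flat is a vector space. The function $d_\sigma$ is concave on $\sigma$ and positive on $\sigma^\circ$.

Let $\sigma_b$, $b\in B$, be the cells containing a panel $\rho$. We claim that the $d_{\sigma_b}$ agree on $\rho$, and that at a general $x\in\rho$ their inward normal derivatives satisfy $s_b+s_{b'}\le0$ for $b\ne b'$. Granting this, the $d_\sigma$ glue to a concave function on each flat. As any two cells lie in a flat, they glue to a concave function on $C$. Lemma \ref{kempf} then gives a pole.

If $|B|=2$, the two cells lie in the same maximal flats, by Lemma \ref{flats}(1), and the claim is clear. Let $|B|\ge3$, so that $H=\spn\rho$ is a mirror. Choose $x\in\rho^\circ$ at which distinct forms $\beta|_H$ take distinct values. Let $m=\min_b d_{\sigma_b}(x)$ be attained by a form $\beta$ which is non-negative on a maximal flat $F\supset\rho$. The vector $x$ is interior to $F$, so $m>0$.

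We can write $\beta|_H=\sum c_i\gamma_i|_H$ with $c_i>0$, where the $\gamma_i\in R$ are non-negative on $F$ and define facets of $F\cap H$. By $(*)$ we have $\sum c_i\ge1$, and by the choice of $m$ we have $\gamma_i(x)\ge m$. Hence $\gamma_i(x)=m$, and so $\gamma_i|_H=\beta|_H$. Thus $\beta$ defines a facet of $F\cap H$.

Choose a simplex $\tau$ of dimension $r-2$ in this facet, and let $\rho'\subset F\cap H$ be the panel containing $\tau$. Since $\tau$ lies in the boundary of $F$, the link $K_\tau$ is a tree of diameter at most $\pi$. Its edges at the vertex $\rho'$ are the cells $\sigma_b'$ of Lemma \ref{panels}(2). In the branch of $\sigma_b'$ choose a leaf $\rho_b$, at distance $\theta_b$ from $\rho'$. Then $\theta_b+\theta_{b'}\le\pi$ for $b\ne b'$.

Take a maximal flat containing $\sigma_b$ and the thin panel $\rho_b$. It contains $\rho$ and $\tau$, hence also $\rho'$ and $\sigma'_b$. Let $\gamma\in R$ be the form which vanishes on $\rho_b$ and is non-negative on this flat. Then $\gamma|_H$ vanishes on $\tau$ and is positive on the interior of $\rho'$, so $\gamma|_H=\beta|_H$ by $(*)$. The derivative of $\gamma$ into $\sigma_b$ is $-c\cot\theta_b$, where $c$ is the norm of $\beta|_H$. Therefore $d_{\sigma_b}(x)=m$ for every $b$, and
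$$s_b+s_{b'}\le-c\,(\cot\theta_b+\cot\theta_{b'})\le0 .$$
This proves the claim. \qed

\begin{center}\textbf{Linear functions}\end{center}

\begin{proposition}\label{linear}
Suppose that some non-zero vector lies in all the mirrors. Suppose also that $K_\tau$ is a subbuilding or has a pole, for every $\tau\ne\{0\}$. Then $K$ has a pole.
\end{proposition}
\proof
Fix a cell $\sigma$ and such a vector $\xi\in\spn\sigma$, and put $l=\ip\xi{\log_\sigma(\cdot)}$. Consider two cells with a common panel $\rho$. Either $\log_\sigma$ maps them to opposite sides of a wall, or it folds them onto each other. In the second case both differ from the cell given by $u_\rho(\sigma)$, so $\rho$ is thick and the wall contains $\xi$. Hence $l$ is linear on every flat.

By Lemma \ref{kempf} there are $y,y'\in C$ with $l\le\ip y\cdot$ and $-l\le\ip{y'}\cdot$. If $y+y'\ne0$, it is a pole, by (\ref{super}). Otherwise $y$ and $y'$ are non-zero and antipodal, and $\ip y\cdot+\ip{y'}\cdot=0$ on $C$. This means that every point of $K$ lies on a geodesic from $y$ to $y'$.

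Let $y\in\tau^\circ$. By (E), any two points of $K$ lie in an apartment containing $y$ and $y'$. So $u_\tau$ is additive on $C$. By Lemma \ref{flats}(4), $K_\tau$ is not a subbuilding, and so it has a pole $\eta$. Now apply Lemma \ref{kempf} to the non-negative concave function $\ip\eta{u_\tau(\cdot)}$. \qed

\section{Two results on balanced simplices}

We call a simplex $\tau$ of $C$ \emph{balanced} if no non-zero $y\in T_\tau$ satisfies $\ip y{\log_\tau x}\ge0$ for all $x\in C$. Thus $\{0\}$ is balanced exactly when $K$ has no pole. If $\tau$ is balanced, then $K_\tau$ has no pole.

\begin{center}\textbf{Existence of a balanced triangle}\end{center}

\begin{lemma}\label{weights}
A simplex $\tau$ is balanced if and only if there are $x_1,\dots,x_N\in C$, with $x_1$ interior to a cell, such that $f=\sum\ip{x_i}\cdot$ is non-positive on $C$ and vanishes on $\tau$. In particular, faces of balanced simplices are balanced.
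\end{lemma}
\proof
By concavity, the condition on $f$ is equivalent to $f_\tau\le0$ on $T_\tau$, where $f_\tau=\sum\ip{\log_\tau x_i}\cdot$. Note also that for $y\in T_\tau$ the function $\ip y{\log_\tau(\cdot)}$ is linear on each cell, of norm $|y|$.

Suppose that $f_\tau\le0$ and that $\ip y{\log_\tau(\cdot)}\ge0$ on $C$. Then the latter function vanishes at $x_1$, hence on a cell. So $y=0$.

Conversely, let $\tau$ be balanced. Suppose that for every finite $Y\subset C$ there is a unit vector $y_Y$ with $\ip{y_Y}{\log_\tau(\cdot)}\ge0$ on $Y$. Let $g$ be a pointwise cluster point of the net $\ip{y_Y}\cdot$. Then $g$ is concave and non-negative on $\log_\tau C$, and $g\circ\log_\tau$ has norm one on each cell. By Lemma \ref{kempf} this contradicts the assumption on $\tau$.

So there is a finite set $Y=\{x_i\}$ with no such vector, and we may assume that $x_1$ is interior to a cell. The vectors $(\ip y{\log_\tau x_i})_i$, $y\in T_\tau$, generate a convex cone in $\mathbb R^N$. It is polyhedral, because the unit vertices of $C_\tau$ give only finitely many vectors. By (\ref{super}) it meets $\mathbb R^N_{\ge0}$ only in $0$. Hence some linear form with positive coefficients is non-positive on it. Rescaling the $x_i$ by these coefficients, we get $f_\tau\le0$. \qed

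\begin{proposition}\label{triangle}
If $r\ge3$ and $K$ has no pole, then $K$ contains a balanced triangle.
\end{proposition}
\proof
It suffices to enlarge a balanced simplex $\tau$ with at most two vertices. The set $p_\tau(C)$ positively spans $\spn\tau$. By Carath\'eodory's theorem there are $c,c'\in C$ such that $z=-p_\tau(c)-p_\tau(c')$ lies in $\tau^\circ$. This is an open condition, and $u_\tau$ vanishes identically on no cell. So we may assume that $|u_\tau(c)|>|u_\tau(c')|$.

Let $f$ be as in Lemma \ref{weights}, and let $f'$ be the function formed in the same way from $c,c',z$. Then $f'_\tau$ vanishes on $\spn\tau$ and is positive at $u_\tau(c)$. The functions $f_\tau$ and $f'_\tau$ take finitely many values on the unit vertices of $C_\tau$. So there is a largest $s\ge0$ with $f_\tau+sf'_\tau\le0$, and this function vanishes at a vertex of $C_\tau$. By Lemma \ref{weights} the corresponding simplex containing $\tau$ is balanced. \qed

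\begin{center}\textbf{Cubical vertices}\end{center}

Put $n=r-1$. Assume that $n=2$, or that $n=3$ and $\Delta$ is of type $F_4$. We call a vertex $v$ \emph{cubical} if the flats through $v$ have orthonormal coordinates $(t,u_1,\dots,u_n)$ in which $v=(1,0)$ and the walls are the kernels of
$$u_i,\qquad u_i\pm u_j,\qquad t,\qquad t\pm u_i,\qquad t\pm u_1\pm\dots\pm u_n .$$
For $n=2$ we allow the last family to be absent.

\begin{proposition}\label{cube}
Suppose that $K$ is not a subbuilding and has no pole. If $v$ is cubical and $K_v$ is a subbuilding, then $v$ is not balanced.
\end{proposition}
\proof
Write $\log_v=(t,u)$. Call $y\in C_v$ \emph{good} if $t+\ip yu\ge0$ on $C$. It is enough to check this on the vertices of $C$. We assume that no $y$ is good and derive a contradiction.

The maximal flats of $C_v$ are Euclidean spaces, which we call \emph{frames}. We use the language of polar spaces. In a frame the vectors $\pm e_i$ are \emph{points}, the vectors $\pm e_i\pm e_j$ are \emph{lines}, and for $n=3$ the vectors $\pm e_1\pm e_2\pm e_3$ are \emph{planes}. The vectors with all coordinates $\pm1$ are also called \emph{corners}.

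The letter $F$ denotes a maximal flat through $v$. We say that $F$ lies \emph{over} its link $A$, which is a frame. Let $V(F)$ be the set of those $w$, among $0$ and the points and corners of $A$, for which $t\ge\ip wu$ on $F$. As $v$ is interior to $F$, these inequalities define $F$. By Lemma \ref{flats}(5) we have
$$|V(F)|\ge2 .$$
For a corner $\Theta$ and a point $q$ of $A$, the vectors $(n,\Theta)$ and $(1,q)$ lie in simplices containing $v$, so they do not depend on $F$. Parts (2) and (3) of Lemma \ref{flats} now give the following.
\begin{enumerate}
\item[(a)] Whether a corner of $A$ lies in $V(F)$ depends on the corner alone. If it does, we call it \emph{closed}, and otherwise \emph{open}.
\item[(b)] Whether $\ip wq\le0$ for all $w\in V(F)$ depends on the point $q$ alone. If so, we call $q$ \emph{free}. If $q$ is not free and all corners of $A$ through $q$ are open, then $q\in V(F)$.
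\item[(c)] Call $u$ \emph{deep} if $(-1,u)\in\log_vC$. Given a frame containing $u$, this holds if and only if some $F$ over that frame has $\ip wu\le-1$ for all $w\in V(F)$.
\item[(d)] If $-y\in\conv V(F)$ for all $F$ over the frames containing a fixed simplex through $y$, then $y$ is good.
\end{enumerate}
Since $0$ is not good, $C$ has \emph{negative} vertices, that is, vertices with $t<0$. In Steps 1 to 4 we take $n=3$. Up to signs and permutations of $(t,u)$, the vertices of the Coxeter complex are then
$$(1,0,0,0),\ (1,1,1,1),\ (1,1,0,0),\ (2,1,1,0),\ (1,1,1,0),\ (3,1,1,1).$$

\medskip\noindent\emph{Step 1. No line is deep.}
Let $\ell$ be a deep line, written $e_1+e_2$ in frames containing it. Over each such frame some $F$ has $V(F)\subset\{-e_1,-e_2,-\ell\pm e_3\}$. So all points of $\ell$ are free, and $\pm e_3$ is free exactly when $-\ell\pm e_3$ is open. Moreover every $F$ over such a frame has
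$$V(F)\subset\{0,\pm e_3,-e_1,-e_2,-\ell\pm e_3\}.$$
Using $|V(F)|\ge2$ and (b), we also get the following.
\begin{enumerate}
\item[$(\dagger)$] If $e_3$ and $-e_3$ are free, then $-e_1,-e_2\in V(F)$ for every $F$ over the frame.
\end{enumerate}

Consider the free points which occur as $\pm e_3$ in these frames. If they all lie in one plane $\Pi$ through $\ell$, then $-\Pi$ is closed in every frame containing $\ell$ and $\Pi$, so $\Pi$ is good. Hence two of them, $s$ and $s'$, lie in different planes through $\ell$. Two such points are opposite.

As $\ell/2$ is not good, some $F$ over a frame containing $\ell$ has $-\ell/2\notin\conv V(F)$. We may assume that $-e_2\notin V(F)$. By $(\dagger)$, at most one of $\pm e_3$ is free.

Suppose that neither is free. Then $-\ell\pm e_3\in V(F)$, so $0,\pm e_3\notin V(F)$, and the point $e_1$ is deep. By (E) there is a frame containing $s,s',\ell$ and this point. Over that frame (c) gives a flat with $-e_2\notin V$, against $(\dagger)$.

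Suppose that $e_3$ is free. Then $V(F)\subset\{0,-e_3,-e_1,-\ell-e_3\}$, so $F$ contains $(0,m)$ for the line $m=e_3-e_2$. One of $s,s'$, say $s$, is opposite to $e_3$. By (E) there is a frame containing $e_3,s,\ell$ and $m$. In it $m=e_3+q$, and $q$ is $-e_1$ or $-e_2$ because $\ip m\ell=-1$. Over this frame there is a flat containing $(0,m)$, and for it $q\notin V$. This again contradicts $(\dagger)$.

\medskip\noindent\emph{Step 2. The negative vertices.}
Let $\Pi=e_1+e_2+e_3$ be a deep plane, and put $\Theta_j=2e_j-\Pi$. Over any frame containing $\Pi$, some $F$ has
\begin{equation}\label{plane}
V(F)\subset\{-e_1,-e_2,-e_3,\Theta_1,\Theta_2,\Theta_3,-\Pi\}.
\end{equation}
So the corners with at most one negative coordinate are open, and $e_j$ is free exactly when $\Theta_j$ is open. The mean of the $\Theta_j$ is $-\Pi/3$. As $\Pi/3$ is not good, $\Pi$ contains a free point.

Vertices of the form $(-1,0)$ or $(-3,\Pi)$ are excluded by $|V(F)|\ge2$. Those of the form $(-1,\ell)$ or $(-2,\ell)$ are excluded by Step 1. So each negative vertex is $(-1,u)$, where $u$ is one of
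$$q,\qquad q+\ell,\qquad 2q+\Pi,\qquad \Pi$$
for a flag $(q,\ell,\Pi)$. In the first three cases $q$ is free, by (b) and (c). In the last case we can choose $q$ free. In all cases there is an $F$ with
\begin{equation}\label{flag}
V(F)\subset\{-e_1,-e_2,-e_3,(-1,\pm1,\pm1)\},
\end{equation}
where $q=e_1$ and $\Pi=e_1+e_2+e_3$. Condition (\ref{flag}) says that $2q+\Pi$ is deep. For $u=q$ or $u=q+\ell$ it holds for every completion of the flag.

\medskip\noindent\emph{Step 3. There is more than one free point.}
Suppose that $q$ is the only one. Let $A$ be a frame containing $q=e_1$. Its closed corners lie in the square $w_1=-1$. We claim that there is $\lambda_A>0$ with $-\lambda_Aq\in\conv V(F)$ for all $F$ over $A$. Up to symmetry there are the following cases, in which we use (b).
\begin{itemize}
\item No corner is closed, or two opposite corners of the square are closed. Take $\lambda_A=1$.
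\item The closed corners are $(-1,1,\pm1)$. Then $-e_2\in V(F)$. Take $\lambda_A=1/2$.
\item Only $(-1,1,1)$ is closed. Then $-e_2,-e_3\in V(F)$. Take $\lambda_A=1/3$.
\end{itemize}
Every negative vertex has $\ip qu>0$. Let $\lambda$ be the largest value of $-t/\ip qu$ on these vertices, attained at $x_0$. If $x$ has $\ip q{u(x)}<0$, choose $A$ containing $u(x)$ and a simplex through $q$ and $u(x_0)$. Then $\lambda\le\lambda_A$, so $t+\lambda\ip qu\ge0$ at $x$. Hence $\lambda q$ is good, a contradiction.

\medskip\noindent\emph{Step 4. The deep planes.}
Let $2q+\Pi$ be deep, and let $q'\ne q$ be free. Apply (\ref{flag}) in a frame containing $q'$. If $q'=-e_1$, then $e_2+e_3$ is a deep line. So we may assume that $q'=\pm e_2$, and then $e_1\pm e_2+e_3$ is deep. This shows the following.
\begin{enumerate}
\item[$(\ddagger)$] There is a deep plane through $q$ and $q'$ whose scalar product with $\Pi$ is at least $1$.
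\end{enumerate}
Next, every deep plane $\Pi$ contains every free point $q'$. Indeed, take a frame containing $q'$, $\Pi$ and a free point $e_1$ of $\Pi$. If $q'$ is not in $\Pi$, then by $(\ddagger)$ we may assume that $q'=-e_2$. Now (\ref{plane}) gives $V(F)\subset\{-e_1,-e_3,\Theta_2\}$, so $e_1+e_3$ is a deep line, against Step 1.

\emph{Suppose that there are two deep planes.} They meet in a line $\ell$ containing all free points. In a frame containing both planes, all corners through points of $\ell$ are open, by Step 2. Hence the free points are exactly the points of $\ell$. We show that $\ell/2$ is good.

For a negative vertex $(-1,u)$ we need $\ip\ell u\ge2$. By the list in Step 2, this can fail only if $u=e_1$ or $u=2e_1+e_2$ in a frame where $\ell=e_1-e_2$. As $-e_2$ is free, (c) then gives $V(F)\subset\{-e_1,(-1,1,\pm1)\}$. So $\ell$ is deep, which is impossible.

It remains to treat vertices with $\ip\ell u<0$. Take a frame containing $u$ and $\ell=e_1+e_2$. Only the corners $-\ell\pm e_3$ can be closed. If both are, then $t\ge-\ip\ell u\ge-\ip\ell u/2$. If only $-\ell+e_3$ is closed, then $-e_3\in V(F)$. If neither is, then $-e_1,-e_2\in V(F)$. In the last two cases $-\ell/2\in\conv V(F)$. So $\ell/2$ is good.

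\emph{Suppose that there is only one deep plane $\Pi$.} We show that $\Pi/3$ is good. If $2q+\Pi'$ is deep, then $\ip\Pi q=1$ and $\ip\Pi{\Pi'}\ge1$, by $(\ddagger)$. Apply this to all completions of the flag in a frame containing $\Pi$. We find that no point is deep, and that $\ip\Pi\ell=2$ whenever $q+\ell$ is deep. So $\ip\Pi u\ge3$ for all negative vertices $(-1,u)$.

Now consider a vertex with $\ip\Pi u<0$. By Lemma \ref{flats}(3), applied to $C_v$ at $\Pi$, there is a frame containing $u$ and $\Pi$ in which $u_1\ge u_2\ge u_3$ and one of $e_2,e_3$ is free. If $-\Pi$ is closed, then $t\ge-\ip\Pi u\ge-\ip\Pi u/3$. If $\Theta_1$ is closed, then $t\ge2u_1-\ip\Pi u\ge-\ip\Pi u/3$. Otherwise at most one corner is closed, and it is some $\Theta_j$. If there is one, then $-e_j\in V(F)$. If there is none, then $-e_1,-e_2,-e_3\in V(F)$. In both cases $-\Pi/3\in\conv V(F)$. So $\Pi/3$ is good, and the case $n=3$ is finished.

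\medskip\noindent\emph{Step 5. The case $n=2$.}
Now the corners are the lines. Up to signs and permutations, the vertices are among $(1,0,0)$, $(1,1,0)$, $(1,1,1)$ and $(2,1,1)$.

Suppose that a line $\ell=e_1+e_2$ is deep. Its points are free, so $V(F)\subset\{0,-e_1,-e_2,-\ell\}$ over frames containing $\ell$. As in $(\dagger)$, if $-\ell$ is open then $-e_1,-e_2\in V(F)$ for every $F$ over the frame. Since $\ell$ is not good, some line $\ell'$ opposite to $\ell$ is open. Since $\ell/2$ is not good, some $F$ has $-\ell/2\notin\conv V(F)$. For this $F$ the corner $-\ell$ is closed, and we may assume that $V(F)\subset\{-e_1,-\ell\}$. Then $e_1$ is deep. Over a frame containing $e_1,\ell,\ell'$ we get a flat with $-e_2\notin V$, a contradiction.

So the negative vertices are of the form $(-1,q)$ or $(-1,q+\ell)$, with $q=e_1$ free. Over any frame containing the direction of such a vertex, some $F$ has $V(F)\subset\{-e_1,-e_2,(-1,\pm1)\}$. Suppose that $q'\ne q$ is free, and choose the frame to contain it. If $q'=-e_1$, then $|V(F)|\le1$. If $q'=\pm e_2$, then $e_1\pm e_2$ is a deep line. Hence $q$ is the only free point.

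The argument of Step 3 now applies, with $\lambda_A=1/2$ if exactly one corner of $A$ is closed and $\lambda_A=1$ otherwise. \qed

\section{Proofs of the main theorems}

We assume throughout that $K$ is not a subbuilding. By Lemma \ref{panels}(3) we may also assume that $r\ge3$. The span of a flat is the orthogonal complement of a parabolic subsystem $\Phi_0\subset\Phi$, of rank $\dim\Delta-\dim K$.

\begin{center}\textbf{Proof of Theorem \ref{codim}}\end{center}

The theorem follows from Proposition \ref{depth} and case (1) of the next lemma. We normalize roots to have square length $2$.

\begin{lemma}\label{roots}
Let $\Phi$ be simply laced. Then $(*)$ holds in each of the following cases.
\begin{enumerate}
\item $\Phi_0$ has rank at most one.
\item All components of $\Phi$ are of type $A$.
\item $\Phi_0=A_2$, and $\Phi$ is $D_5$ or $E_6$.
\end{enumerate}
\end{lemma}
\proof
A wall is $H=\Phi_1^\perp$, for a parabolic subsystem $\Phi_1\supset\Phi_0$ of rank one more. Let $\beta\in\Phi\setminus\Phi_1$, and let $O$ be its orbit under the Weyl group $W_1$ of $\Phi_1$. It is enough to find a vector $\lambda$ on which the roots in $O$ take the value $1$ and all roots take values at most $1$. Indeed, the $W_1$-average of $\lambda$ lies in $H$ and defines a supporting hyperplane at $\beta|_H$.

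Let $\Psi$ be the component containing $\beta$ of $\Phi\cap\spn(\Phi_1,\beta)$. Either $\Psi$ is of type $A$, with $O=\{e_i-e_j:i\in I,\ j\in J\}$, or we are in case (3) with $\Psi=D_4$, $\Phi_1=A_3$ and $O=\{e_1\pm e_j:2\le j\le4\}$.

In case (2) take $\lambda=\sum_{i\in I}e_i$. If $|I|=1$ or $|J|=1$, take the sum of $O$ divided by $|O|+1$. If $|I|=|J|=2$ or $\Psi=D_4$, take half the sum of two orthogonal roots in $O$. The only other possibility is case (3) with $\Psi=A_4$ and $\{|I|,|J|\}=\{2,3\}$. A half-spin representation of $D_5$, and hence a $27$-dimensional representation of $E_6$, contains $\Lambda^2$ or $\Lambda^3$ on restriction to $A_4$. So a suitable minuscule weight, or its negative, serves as $\lambda$. \qed

\begin{center}\textbf{Proof of Theorem \ref{main} for $F_4$}\end{center}

\begin{lemma}\label{three}
Let $\Delta$ be of any type, and let $r=3$. Suppose that in orthonormal coordinates the walls are given by the forms $x_i$ and $x_i\pm x_j$, possibly together with the four forms $x_1\pm x_2\pm x_3$. Then $K$ has a pole.
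\end{lemma}
\proof
Otherwise there is a balanced cell $\sigma$, by Proposition \ref{triangle}. We claim that some balanced cell has a vertex $v$ on a coordinate axis.

If $\sigma$ has no such vertex, then it has a panel $\rho$ on a wall $x_1\pm x_2\pm x_3=0$, and the chamber on the other side of $\rho$ has one. This wall is not a mirror, so $\rho$ is not thick. It is not thin either, as it is balanced. Hence $\rho$ lies in exactly two cells $\sigma$ and $\sigma'$, and each function $\ip x\cdot$ with $x\in C$ is linear on their union. By Lemma \ref{weights}, $\sigma'$ is balanced. This proves the claim.

The vertex $v$ is cubical and balanced. Its link has no pole, so it is a subbuilding, by Lemma \ref{panels}(3). This contradicts Proposition \ref{cube}. \qed

The walls of $F_4$ are given by $x_i$, $x_i\pm x_j$ and $x_1\pm x_2\pm x_3\pm x_4$. The diagram symmetry is an isometry of this arrangement. It exchanges the two classes of walls, and also the two end nodes.

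If $r=3$, we may therefore compute the restricted walls on $x_4=0$, and Lemma \ref{three} applies.

Let $r=4$, and suppose that $K$ has no pole. A balanced triangle has a vertex $v$ belonging to an end node. This vertex is cubical and balanced. Its link is a top-dimensional convex subcomplex of a building of type $B_3$, and it has no pole. By Lemma \ref{three} it is a subbuilding. This contradicts Proposition \ref{cube}. \qed

\begin{center}\textbf{Proof of Theorem \ref{main} for $E_6$}\end{center}

We identify restricted roots with orthogonal projections of roots.

We first prove that $K$ has a pole when $\Phi=D_5$. After Lemma \ref{roots}, only the two classes with $\Phi_0=2A_1$ are left. If $\Phi_0$ is generated by $e_4\pm e_5$, then Lemma \ref{three} applies. If it is generated by $e_1-e_2$ and $e_3-e_4$, put $a=(e_1+e_2)/2$ and $b=(e_3+e_4)/2$. The restricted roots are
$$\pm2a,\quad \pm2b,\quad \pm a\pm b,\quad \pm a\pm e_5,\quad \pm b\pm e_5 .$$
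The reflection in $a\pm e_5$ sends $2a$ to a vector with $e_5$-coordinate $\mp4/3$, and similarly for $b$. So all mirrors contain $e_5$. Proposition \ref{linear} applies, by Lemma \ref{panels}(3).

Now let $\Phi=E_6$. Its roots are $\pm e_i\pm e_j$ for $i<j\le5$, and $\frac12(\pm e_1\pm\dots\pm e_5)\pm h$ with an even number of minus signs. Here $h$ is orthogonal to the $e_i$ and $|h|^2=3/4$. Parabolic subsystems of $E_6$ of the same type are conjugate. After Lemma \ref{roots}, four types of $\Phi_0$ are left.

\medskip\noindent\emph{Types $2A_1$ and $A_3$.}
Take $\Phi_0=\{\pm e_i\pm e_j:k<i<j\}$, with $k=3$ or $k=2$. The restricted roots are those of $B_k$ together with the vectors $\beta=\frac12(\pm e_1\pm\dots\pm e_k)\pm h$. The reflection in such a $\beta$ sends $e_1$ to a vector with $h$-coefficient $\pm2/3$ or $\pm4/5$. So all mirrors contain $h$.

A proper link $K_\tau$ has dimension at most one, or lies in a building of type $D_5$, or lies in a building with all components of type $A$. These cases have been dealt with, so Proposition \ref{linear} applies.

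\medskip\noindent\emph{Type $A_2+A_1$.}
Use the subsystem $3A_2$. The other roots of $E_6$ are the weights of $3\otimes3\otimes3$ and their negatives. Take for $\Phi_0$ the first factor together with an $A_1$ in the second. The restricted roots are
$$\alpha,\qquad \pm3g,\qquad \pm(w+g),\qquad \pm(w-2g).$$
Here $\alpha$ runs over the roots and $w$ over the three weights of the third factor, $g$ is orthogonal to these, $|w|^2=2/3$ and $|g|^2=1/6$.

The reflection in $g$ sends $w+g$ to $w-g$. If $\ip\alpha w=1$, the reflections in $w+g$ and $w-2g$ send $\alpha$ to $\alpha-\frac{12}5(w+g)$ and $\alpha-\frac32w+3g$. None of these images is a restricted root. So all mirrors contain $g$, and Proposition \ref{linear} applies.

\medskip\noindent\emph{Type $3A_1$.}
Let $\Phi_0$ be generated by $e_1-e_2$ and $e_3\pm e_4$, and put $a=(e_1+e_2)/2$. The restricted roots are $\pm a$, $\pm2a$, $\lambda$ and $\lambda\pm a$, where $\lambda$ runs over the regular hexagon $\{\pm e_5,\pm e_5/2\pm h\}$. All of them except $\pm2a$ lie in $R$.

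The reflection in $\lambda+a$ sends $a$ to $a-\frac23(\lambda+a)$. So the only mirrors are $a^\perp$ and the $\lambda^\perp$. On $a^\perp$ the non-zero restrictions of $R$ are the vertices of the hexagon. On $\lambda^\perp$ they are the vertices and the midpoints of the sides of a rectangle. Hence $(*)$ holds, and Proposition \ref{depth} applies. This finishes the proof of Theorem \ref{main}. \qed

\section{Convex hulls of semistable configurations}

We prove Theorem \ref{git}. Let $\Delta$ be the building of $G$, and let $K$ be the smallest convex subcomplex containing the simplices of the $P_i$. We may assume that $P_1$ is a Borel subgroup. Then $\dim K=\dim\Delta$.

The ample line bundle determines vectors $x_i$ in the interiors of the simplices of the $P_i$. By the Hilbert--Mumford criterion, semistability means that $\sum\ip{x_i}y\le0$ for all one-parameter subgroups $y$. By density the same inequality holds for all $y\in X$.

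Lemma \ref{weights}, with $\tau=\{0\}$, shows that $K$ has no pole. By Theorems \ref{main} and \ref{codim}, $K$ is a subbuilding. So it contains a Borel subgroup opposite to $P_1$. \qed

\end{document}
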